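\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\kk}{\Bbbk}
\newcommand{\kb}{\overline{\Bbbk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
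\newcommand{\V}{\mathbb{V}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\apl}{A_{\mathrm{PL}}}
\newcommand{\cdga}{\textnormal{\textsc{cdga}}}

\begin{document}

\title[Alexander invariants and Koszul modules]{Alexander invariants, Koszul modules, and the exact range of the comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suciu proved that the completed Alexander invariant of a finitely generated group with a $1$-finite $1$-model is the completed first Koszul module of the model. We extend this comparison to all degrees and to all characters in a Zariski neighborhood of the identity, and we prove a converse. A completed Alexander invariant is the completed Koszul module of a finite-dimensional \cdga{} if and only if it has only finitely many local types near the identity. Behind this is a characterization of the modules and complexes that are algebraic both on a torus and on its Lie algebra. In each degree $q\ge2$, every rational module satisfying the criterion comes from a finite complex with a finite $q$-model. In degree $1$ this fails: a group with $b_1=2$ and a $1$-finite $1$-model has either eventually vanishing Chen ranks or a free Malcev Lie algebra.
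\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\renewcommand{\thesection}{\roman{section}}
\part*{Introduction}

\section{Basic objects and scope}

Fix a field $\kk$ of characteristic $0$ and an integer $q\ge1$. Let $X$ be a connected CW-complex with finite $q$-skeleton, and let $L=H_1(X;\Z)/\mathrm{torsion}$, a lattice with basis $x_1,\dots,x_n$. The rings
\[
\Lambda=\kk[L]=\kk[t_1^{\pm1},\dots,t_n^{\pm1}],\qquad S=\Sym(L\otimes\kk)=\kk[x_1,\dots,x_n]
\]
are the coordinate rings of the character torus $\T$ and of its Lie algebra $\V=H^1(X;\kk)$. The exponential map, $t^h\mapsto e^h$ for $h\in L$, identifies their completions at the identity with one ring $\hR=\kk[[x_1,\dots,x_n]]$. We always use this identification. A hat on a module denotes extension of scalars to $\hR$, and $\m$ denotes the maximal ideal of the identity.

The \emph{Alexander invariants} of $X$ are the $\Lambda$-modules $B_i(X)=H_i(\widetilde X;\kk)$, where $\widetilde X$ is the cover with group $L$. The universal abelian cover gives the same modules near the identity. The module $B_1(X)$ depends only on $G=\pi_1(X)$ and is also written $B_1(G)$.

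A commutative differential graded algebra (\cdga) $A$ is \emph{$q$-finite} if $A^0=\kk$ and $\dim A^{\le q}<\infty$. It is a \emph{$q$-model} of $X$ if it is joined to the algebra $\apl(X)$ of $\kk$-valued polynomial forms by a zig-zag of \emph{$q$-quasi-isomorphisms}, that is, of maps bijective on $H^{\le q}$ and injective on $H^{q+1}$. Suppose $A$ is $q$-finite and $H^1(A)$ is identified with $\V$. Let $e_1,\dots,e_n\in A^1$ be the cocycles dual to the $x_j$. The Koszul complex $K(A)$ has terms $(A^i)^\vee\otimes S$, and its differential is the transpose of $d+\sum x_je_j$. Its homology modules $\B_i(A)$ are the \emph{Koszul modules} of $A$.

The main comparison theorem of Suciu \cite[Thm.~20.2]{Su} says that
\[
\widehat{B_1(G)}\cong\widehat{\B_1(A)}
\]
whenever $A$ is a $1$-finite $1$-model of $G$. In particular, $A$ determines the Chen ranks of $G$. The $1$-formal case is due to Dimca, Papadima, and Suciu \cite{DPS}. In degrees $i\ge2$, \cite[Thm.~18.9]{Su} compares associated graded modules, assuming positive weights and the degeneration of two spectral sequences. We ask how far the isomorphism extends, and exactly which Alexander invariants admit such a description.

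\section{Main themes and results}

\subsection*{The comparison in all degrees and at nearby characters}
Our starting point is that neither weights nor degeneration are needed.

\begin{thm}\label{thm:A}
If $A$ is a $q$-finite $q$-model of $X$, then $\widehat{B_i(X)}\cong\widehat{\B_i(A)}$ for all $i\le q$.
\end{thm}

The method of proof, twisting forms by a universal flat connection, is well established. Dimca--Papadima \cite{DP} and Budur--Wang \cite{BW15} used it for jump loci. Closely related computations of completed Alexander modules by thickened complexes appear in \cite{EGHMW,EH,LMW}. We include the short argument for $q$-models; our main contribution lies in the remaining theorems.

Let $N$ be a finitely generated module over $\Lambda$ or $S$, and let $p$ be a $\kb$-point of $\T$ or $\V$. Translating $p$ to the identity and completing gives a module $N\langle p\rangle$ over $\kb[[x_1,\dots,x_n]]$. We call its isomorphism class the \emph{local type} of $N$ at $p$. No change of the coordinates $x_j$ is allowed here.

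\begin{thm}\label{thm:B}
Let $A$ be a $q$-finite $q$-model of $X$. There are a finite set $\Phi\subset L$ and Zariski neighborhoods $U\subset\T$ and $U'\subset\V$ of the identity such that
\[
B_i(X)\langle\rho\rangle\cong\B_i(A)\langle a\rangle\qquad(i\le q)
\]
for all $\rho\in U(\kb)$ and $a\in U'(\kb)$ with $\{h\in\Phi:\rho(h)=1\}=\{h\in\Phi:a(h)=0\}$. Every $\rho\in U(\kb)$ is matched in this way with some $a$, and conversely.
\end{thm}

\subsection*{The converse}
Each $v\in L^\vee=\Hom(L,\Z)$ defines a derivation $\partial_v=\sum v(x_j)\,\partial/\partial x_j$ of $\hR$, which preserves $\Lambda$ and $S$. Let $(C,d)$ be a bounded complex of finite free $\hR$-modules. Differentiating the matrices of $d$ gives the Kodaira--Spencer class
\[
\kappa_C(v)=[\partial_v d]\in\Ext^1_{\hR}(C,C).
\]

\begin{definition}
The complex $C$ is \emph{constructible} if, for every $v\in L^\vee$, the class $\kappa_C(v)$ is killed by a product of linear forms $h\in L$ with $v(h)\ne0$. A finitely generated module over $\Lambda$ or $S$ is constructible if a finite free resolution of its completion is.
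\end{definition}

\begin{thm}\label{thm:C}
For every $q\ge1$ and every connected CW-complex $X$ with finite $q$-skeleton, the following are equivalent.
\begin{enumerate}
\item There is a finite-dimensional connected \cdga{} $A$ with $H^1(A)=\V$ and $\widehat{B_q(X)}\cong\widehat{\B_q(A)}$.
\item $\widehat{B_q(X)}$ is the completion of a finitely generated $S$-module.
\item $B_q(X)$ has only finitely many local types on some Zariski neighborhood of $1\in\T$.
\item $B_q(X)$ is constructible.
\end{enumerate}
\end{thm}

For $q=1$ this replaces the hypothesis of the comparison theorem by a necessary and sufficient condition on the Alexander invariant itself. The algebra in (1) need not be a model of $X$. The heart of the proof is Theorem~\ref{thm:descent}: a complex over one of $\Lambda$, $S$ has the same completion as a complex over the other if and only if it is constructible.

The closest earlier result is that of Budur and Wang \cite{BW20}. They deduced from the Ax--Lindemann theorem that a finite model forces the components through $1$ of the characteristic varieties to be subtori. Constructibility asks in addition that the module be constant along these subtori. This is a stronger obstruction already for finitely presented groups (Example~\ref{ex:group}), and it cannot be read off the Fitting ideals (Example~\ref{ex:fitting}).

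\subsection*{Finite models and realization}
Papadima and Suciu \cite[Question~1.1]{PS} ask when a space has a $q$-finite $q$-model. In the first degree $q\ge2$ where the completed Alexander invariant can be nonzero, constructibility is the only obstruction.

\begin{thm}\label{thm:D}
Let $q\ge2$.
\begin{enumerate}
\item Suppose $\widehat{B_i(X)}=0$ for $0<i<q$. Then $X$ has a $q$-finite $q$-model if and only if $B_q(X)$ is constructible.
\item Let $A$ be a $q$-finite \cdga{} over $\Q$ with $\widehat{\B_i(A)}=0$ for $0<i<q$. Then $A$ is a $q$-model of a finite CW-complex if and only if $\B_q(A)$ is constructible.
\item A finitely generated $\Q[L]$-module is $B_q(X)$ for some finite CW-complex $X$ with a $q$-finite $q$-model if and only if it is constructible.
\end{enumerate}
\end{thm}

In (2) any lattice in $H^1(A)^\vee$ may be used, since constructibility depends only on $L\otimes\Q$. It is natural to expect that in degree $1$, too, every constructible $B_1(G)$ is shared by some group with a finite model. This is false.

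\begin{thm}\label{thm:E}
Let $G$ be a finitely generated group with $b_1(G)=2$ that has a $1$-finite $1$-model. Then either $\widehat{B_1(G)}$ is finite-dimensional, so that the Chen ranks of $G$ eventually vanish, or the Malcev Lie algebra of $G$ is free.
\end{thm}

For $b_1\ge3$ we do not determine which constructible modules are first Alexander invariants of groups with $1$-finite $1$-models.

\section{Organization of the paper}

Section~\ref{sec:completed} proves Theorem~\ref{thm:A}. Section~\ref{sec:constructible} describes constructible complexes in terms of strata. Section~\ref{sec:ax} shows that constructibility is necessary and deduces Theorem~\ref{thm:B}. Section~\ref{sec:descent} shows that it is sufficient. Section~\ref{sec:models} builds the algebras and spaces needed for Theorems~\ref{thm:C} and~\ref{thm:D}. Section~\ref{sec:groups} contains the examples and the proof of Theorem~\ref{thm:E}.

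\setcounter{section}{0}
\renewcommand{\thesection}{\arabic{section}}
\numberwithin{equation}{section}

\section{Completed Koszul complexes}\label{sec:completed}

The algebras in a zig-zag from $A$ to $\apl(X)$ need not be finite. We therefore work with a completed Koszul complex that makes sense for all of them.

\subsection{Homotopy invariance}
Call a chain complex of $\hR$-modules in degrees $\ge0$ \emph{topologically free} if each term has the form $W[[x]]=W[[x_1,\dots,x_n]]$ for a vector space $W$. The $\hR$-dual of $W[[x]]$ is $W^\vee[[x]]$. We write $\tau_{\le q}P$ for the truncation $\coker\partial_{q+1}\to P_{q-1}\to\dots\to P_0$.

\begin{lemma}\label{lem:nakayama}
A topologically free complex $P$ is exact in degrees $\le r$ if and only if $P/\m P$ is.
\end{lemma}

\begin{proof}
Suppose $P/\m P$ is exact in degree $i$. A cycle in $\m^aP_i$ can be moved into $\m^{a+1}P_i$ by the boundary of an element of $\m^aP_{i+1}$, and these corrections converge. For the converse, use successively the long exact sequences for multiplication by $x_1,\dots,x_n$.
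\end{proof}

Let $A$ be any \cdga{} with $H^0(A)=\kk$ and $H^1(A)=\V$. Choose cocycles $e_j$ dual to the $x_j$, and let $\hK(A)$ be the $\hR$-dual of $(A[[x]],\,d+\sum x_je_j)$. Replacing $e_j$ by $e_j+df_j$ conjugates the differential by $\exp(\sum x_jf_j)$, so the choice does not matter.

Let $A\to A'$ be a morphism respecting the identifications of $H^1$. Lemma~\ref{lem:nakayama}, applied to a mapping cone, gives the following.
\begin{equation}\label{eq:invariance}
\parbox{0.85\textwidth}{$A\to A'$ is an $r$-quasi-isomorphism if and only if $\hK(A')\to\hK(A)$ is bijective on $H_{\le r}$ and surjective on $H_{r+1}$.}
\end{equation}

\subsection{Twisted integration}
The next statement contains Theorem~\ref{thm:A}, because completion is exact.

\begin{theorem}\label{thm:chain}
Let $C$ be the cellular chain complex of $\widetilde X$ over $\kk$, and let $A$ be any $q$-model of $X$. Then $(\tau_{\le q}C)\otimes_\Lambda\hR\cong\tau_{\le q}\hK(A)$ in the derived category of $\hR$. If $A$ is $q$-finite, the right side equals $(\tau_{\le q}K(A))\otimes_S\hR$.
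\end{theorem}

\begin{proof}
Suppose $A$ is $q$-finite. Then $\hK(A)$ and $K(A)\otimes\hR$ agree in degrees $\le q$. In both, $\partial_{q+1}$ factors through a surjection onto the finite free module $(dA^q+A^1A^q)^\vee\otimes\hR$. This proves the last assertion.

For the first, \eqref{eq:invariance} lets us take $A=\apl(X)$. On $\widetilde X$ we have $e_j=dF_j$ for some $0$-forms $F_j$. The function $F=\sum x_jF_j$ satisfies $F\circ h=F+h$ for each deck transformation $h\in L$. By Stokes' formula,
\[
\alpha\longmapsto\Bigl(\sigma\mapsto\int_\sigma e^F\alpha\Bigr)
\]
is a cochain map from $(A[[x]],\,d+\sum x_je_j)$ to $\Hom_\Lambda(C^{\mathrm{sing}}_\bullet(\widetilde X),\hR)$. Modulo $\m$ it is the usual integration quasi-isomorphism \cite[\S10]{FHT}. Replace singular chains by the homotopy equivalent complex $C$, and dualize. By Lemma~\ref{lem:nakayama} we obtain a quasi-isomorphism
\[
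\Hom_{\hR}\bigl(\Hom_\Lambda(C,\hR),\hR\bigr)\longrightarrow\hK(A).
\]
The source agrees with $C\otimes\hR$ in degrees $\le q$. It has the same boundaries in degree $q$. Indeed, $\Lambda$ is Noetherian, so $\partial_{q+1}$ factors through its restriction to a finite free summand of $C_{q+1}$.
\end{proof}

\section{Constructible complexes}\label{sec:constructible}

In this section $\GG$ is either $\T$ or $\V$, with identity $e$, and $R$ is its local ring at $e$. We show that a constructible complex is constant along the strata of an arrangement of subgroups.

\subsection{Kodaira--Spencer classes}
In Sections~\ref{sec:constructible}--\ref{sec:descent}, a \emph{complex} is a bounded complex of finite free modules, and morphisms are taken up to homotopy. Modules are identified with their resolutions. Every complex over $R$ comes from one over $\kk[\GG]$, and local types are defined for the latter as they are for modules.

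For any derivation $\delta$ of the base ring, $\delta(d)$ defines a class in $\Ext^1(C,C)$. Differentiating the identity $d\varphi=\varphi d$ shows that this class commutes with every chain map $\varphi$. In particular, its annihilator depends only on the isomorphism class of $C$.

For $h\in L$, put $\ell_h=t^h-1$ on $\T$ and $\ell_h=h$ on $\V$. These two functions differ by a unit of $\hR$. By faithful flatness, a complex over $R$ has constructible completion exactly when each $\kappa_C(v)$ is killed over $R$ by a product of functions $\ell_h$ with $v(h)\neq0$. We then call the complex itself constructible.

\begin{lemma}\label{lem:closure}
Let $C$ be a constructible complex over $R$.
\begin{enumerate}
\item The cone of multiplication by $\ell_h^a$ on $C$ is constructible.
\item A complex $C'$ isomorphic to $C$ at every nonmaximal prime is constructible.
\end{enumerate}
\end{lemma}

\begin{proof}
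By the Leibniz rule, tensor products of constructible complexes are constructible. For the complex $\ell_h^a\colon R\to R$, the class $\kappa(v)$ is zero if $v(h)=0$, and it is always killed by $\ell_h^a$. This gives (1). For (2), if $f\kappa_C(v)=0$, then $f\kappa_{C'}(v)$ is killed by a power of $\m$, and so by a power of any $\ell_h$.
\end{proof}

We will often use the following standard form of the Noether--Deuring theorem.

\begin{lemma}\label{lem:ND}
Let $R_1\to R_2$ be a flat local map of Noetherian local $\Q$-algebras. Two complexes over $R_1$ that become isomorphic over $R_2$ are isomorphic.
\end{lemma}

\begin{proof}
We may assume both are minimal, so that a homotopy equivalence is bijective. Let $\varphi_1,\dots,\varphi_r$ generate the module of chain maps. By flatness they also generate it over $R_2$. Hence $\det(\sum a_j\varphi_j)$ is a nonzero polynomial in the $a_j$ over the residue field of $R_1$. It is nonzero at some point of $\Z^r$.
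\end{proof}

\subsection{Local structure along strata}
Let $\Phi\subset L$ be a finite set containing a basis. A \emph{flat} is a subset $\Psi$ with $\Psi=\Phi\cap\Q\Psi$. For a subset $\Psi\subset\Phi$, let $\GG_\Psi$ be the identity component of the group $\{\ell_h=0,\ h\in\Psi\}$, and put $f_\Psi=\prod_{h\in\Phi\setminus\Psi}\ell_h$. Any sufficiently small neighborhood $U$ of $e$ misses the other components of these groups. It is then partitioned into the strata
\[
U_\Psi=\bigl\{p\in U:\{h\in\Phi:\ell_h(p)=0\}=\Psi\bigr\}=U\cap\GG_\Psi\cap\{f_\Psi\ne0\},
\]
where $\Psi$ runs over the flats. Each $U_\Psi$ is a dense open subset of $\GG_\Psi$.

\begin{proposition}\label{prop:strata}
Let $C$ be a constructible complex over $\kk[\GG]$. For every sufficiently large $\Phi$ there is a neighborhood $U$ of $e$ with the following property. For each flat $\Psi$ there is a constructible complex $C_\Psi$ on $\GG/\GG_\Psi$ whose pullback to $\GG$ is isomorphic to $C$ near every point of $U_\Psi$. In particular, the local type of $C$ is constant on each stratum.
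\end{proposition}

\begin{proof}
Consider the finitely many associated primes $\p\subset\m$ of $\Ext^1(C,C)$. Let $\Phi$ contain generators of each of the groups $\{h\in L:\ell_h\in\p\}$. Let $U$ be as above, and let it also miss the associated subvarieties that do not pass through $e$. Every component of the support of $\kappa_C(v)$ is an associated subvariety. So constructibility gives
\begin{equation}\label{eq:support}
U\cap\Supp\kappa_C(v)\subset\bigcup_{h\in\Phi,\ v(h)\ne0}\{\ell_h=0\}\qquad(v\in L^\vee).
\end{equation}

Fix a flat $\Psi$. Choose the basis of $L$ so that $\GG=\GG_\Psi\times\W$, where $x_1,\dots,x_r$ are formal coordinates on the first factor and the other $x_j$ on the second. For $p\in U_\Psi(\kb)$, let $C^p$ be the pullback to $\GG_{\kb}$ of the restriction of $C$ to $\{p\}\times\W$.

By \eqref{eq:support}, the Kodaira--Spencer classes of $C\langle p\rangle$ in the directions $x_1,\dots,x_r$ vanish. Thus $\partial d/\partial x_1=db-bd$ for a map $b$ of degree $0$. Solve $\partial g/\partial x_1=-bg$ in power series, with $g=1$ at $x_1=0$. Then $g^{-1}dg$ is independent of $x_1$, so it equals $d|_{x_1=0}$. Repeating this for $x_2,\dots,x_r$ gives $C\langle p\rangle\cong C^p\langle p\rangle$.

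By Lemma~\ref{lem:ND}, $C\cong C^p$ on a neighborhood of $p$. Since $C^p$ is invariant under $\GG_\Psi$, the local type of $C$ is locally constant on the irreducible variety $U_\Psi$. It is therefore constant.

Choose $p_0\in U_\Psi(\kk)$ and let $C_\Psi$ be the restriction of $C$ to $\{p_0\}\times\W$. Then $C$ and $C^{p_0}$ have the same local type at every $\kb$-point of $U_\Psi$. By Lemma~\ref{lem:ND} they are isomorphic over $\kk$ near every closed point of $U_\Psi$, hence near every point.

Finally, let $v$ be tangent to $\W$. By \eqref{eq:support}, the germ of $\kappa_C(v)$ at $p_0$ is killed by a product of functions $\ell_h$ with $h\in\Psi$ and $v(h)\ne0$. Restricting to $\{p_0\}\times\W$ shows that $C_\Psi$ is constructible.
\end{proof}

\begin{proposition}\label{prop:types}
A complex $C$ over $\Lambda$ is constructible if and only if it has finitely many local types on some neighborhood of $1$.
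\end{proposition}

\begin{proof}
One direction is Proposition~\ref{prop:strata}. For the other we may assume $\kk=\kb$. Let $Z$ be a component of $\Supp\kappa_C(v)$ through $1$. It suffices to show that $Z$ is a subtorus and that $v$ is not tangent to it, for then some $\ell_h$ with $v(h)\ne0$ vanishes on $Z$.

Some local type occurs on a dense set $\Sigma\subset Z$, which we take disjoint from the other components of the support. For $p\in\Sigma$, the annihilator of $\kappa_{C\langle p\rangle}(v)$ determines the germ of $p^{-1}Z$ at $1$. So $Z_0=p^{-1}Z$ is independent of $p\in\Sigma$. By density $ZZ_0\subset Z$. Since $1\in Z$, this gives $Z_0=Z$, and $Z$ is a subtorus.

Write $\T=Z\times\W$, fix $p_0\in\Sigma$, and define $C^{p_0}$ as before. For $p\in\Sigma$, the restrictions of $C$ and $C^{p_0}$ to $\{p\}\times\W$ are isomorphic at $p$, by Lemma~\ref{lem:ND}. By generic flatness over $Z$, we can choose $p\in\Sigma$ so that the homology of the complex of maps from $C$ to $C^{p_0}$ commutes with this restriction. The isomorphism then lifts to a morphism $C\to C^{p_0}$ over the local ring of $\T$ at $p$. This morphism is an isomorphism by Nakayama's lemma. Hence $\kappa_C(w)$ vanishes at $p$ for all $w$ tangent to $Z$, whereas $\kappa_C(v)$ does not.
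\end{proof}

\section{Transcendence and the comparison at nearby characters}\label{sec:ax}

We now show that a complex which is algebraic on both $\T$ and $\V$ is constructible. The first half of the argument is the Ax--Lindemann step of \cite{BW20}. The second half uses a derivation that separates the two algebraic structures.

We need the following theorem of Ax \cite[Thm.~3]{Ax}. Let $F$ be a field of characteristic $0$ with a set of derivations whose common field of constants is $F_0$. Let $y_j\in F$ and $z_j\in F^\times$, for $1\le j\le m$, satisfy $Dz_j=z_jDy_j$ for each of these derivations $D$. If the $y_j$ are $\Q$-linearly independent modulo $F_0$, then $F_0(y,z)$ has transcendence degree at least $m+\operatorname{rank}(Dy_j)$ over $F_0$.

\begin{proposition}\label{prop:necessary}
If $C$ is a complex over $\Lambda$, $C'$ is a complex over $S$, and $\widehat C\cong\widehat{C'}$, then both are constructible.
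\end{proposition}

\begin{proof}
Fix $v\in L^\vee$, and let $\p\subset\hR$ be a minimal prime of the annihilator of $\kappa_{\widehat C}(v)$. We must find $h\in L\cap\p$ with $v(h)\ne0$. Choose the basis of $L$ so that $L\cap\p$ is spanned by $y=(x_{m+1},\dots,x_n)$. Put $r=\dim\hR/\p$, so that $r\le m$.

The annihilator is extended from both $\Lambda$ and $S$. By flatness, $\p\cap\Lambda$ and $\p\cap S$ have the same height as $\p$. So in $F=\Frac(\hR/\p)$, each of the subfields generated by the $x_j$ and by the $e^{x_j}$ has transcendence degree $r$ over $\kk$.

The ring $\hR/\p$ is finite over a power series ring in $r$ general linear forms. The $r$ partial derivatives extend to $F$ and satisfy $De^{x_j}=e^{x_j}Dx_j$. The matrix $(Dx_j)$ has rank $r$, and the constants are algebraic over $\kk$. No nonzero element of the maximal ideal of $\hR/\p$ is algebraic over $\kk$, so $x_1,\dots,x_m$ are independent modulo constants. Ax's theorem gives $2r\ge m+r$. Hence $r=m$ and $\p=(y)$.

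Suppose that $v$ vanishes on $L\cap\p$. The completion of $\hR_\p$ is $\Omega[[y]]$, where $\Omega=\Frac\kk[[x_1,\dots,x_m]]$. The elements $x_j,e^{x_j}$ with $j\le m$ are algebraically independent. So there is a $\kk$-derivation $\delta$ of the field $\Omega$, not required to be continuous, with
\[
\delta(x_j)=v(x_j),\qquad \delta(e^{x_j})=0\qquad(j\le m).
\]
Let $\delta$ act on $\Omega[[y]]$ coefficientwise. It agrees with $\partial_v$ on $S$ and is zero on $\Lambda$. The Kodaira--Spencer class of $\delta$ is therefore $\kappa(v)$ when computed from $C'$, and zero when computed from $C$. Thus $\kappa(v)$ vanishes at $\p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $C$ and $C'$ resolve $B_i(X)$ and $\B_i(A)$. By Theorem~\ref{thm:A} and Proposition~\ref{prop:necessary}, both are constructible. Apply Proposition~\ref{prop:strata} with one set $\Phi$ for both complexes and all $i\le q$. The strata in $\T$ and in $\V$ are indexed by the same flats.

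Fix a flat $\Psi$, let $y$ be a basis of $L\cap\Q\Psi$, and let $\Omega[[y]]$ be the completion of $\hR_{(y)}$. At the generic point of the stratum, $C$ and $C'$ are the pullbacks of $C_\Psi$ and $C'_\Psi$. Since $\widehat C\cong\widehat{C'}$, the latter two complexes become isomorphic over $\Omega[[y]]$. By Lemma~\ref{lem:ND} they are isomorphic over $\kk[[y]]$. Their extensions to $\kb[[x]]$ are the local types of $C$ and $C'$ on the two strata.
\end{proof}

\section{Descent of constructible complexes}\label{sec:descent}

This section proves the converse of Proposition~\ref{prop:necessary}. Its prototype is the descent from the completion of modules that are free on the punctured spectrum. For regular rings this goes back to the work of Horrocks \cite{Ho}. Over singular rings one can expect descent only up to direct summands; see \cite{FSW} and \cite[\S3]{Ta}. We likewise descend first a complex that contains the given one as a summand. We remove the complement by a vanishing theorem for $K_{-1}$, whose connection with lifting idempotents is familiar from \cite{Dr}.

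\subsection{Direct summands}
We use the groups $K_i$, $i\le0$, of rings that need not have a unit \cite[Ch.~XII]{Ba}, \cite{Co}. An ideal $J$ in a ring $B$ gives a long exact sequence
\[
K_0(J)\to K_0(B)\to K_0(B/J)\to K_{-1}(J)\to K_{-1}(B)\to K_{-1}(B/J)\to\cdots.
\]
These groups vanish for nilpotent rings, and $K_{-1}$ vanishes for Noetherian rings of finite global dimension.

\begin{lemma}\label{lem:K}
Let $\Gamma$ be a finite-dimensional unital $\kk$-algebra and $O$ a regular local $\kk$-algebra with residue field $\kk$. Let $f\in O$ be a nonzero nonunit, and put $Q=O[1/f]$.
\begin{enumerate}
\item $K_{-1}(\Gamma\otimes fO)=0$.
\item If a $\Gamma\otimes Q$-module $P$ is free of rank one locally on $\Spec Q$, then $P^m$ is free of rank $m$ for some $m\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $K_{-1}(\Gamma\otimes O)=0$ and that $K_0(\Gamma)$ maps onto both $K_0(\Gamma\otimes O/f)$ and $K_0(\Gamma\otimes Q)$. Dividing by the radical and using Morita invariance, we may assume that $\Gamma$ is a division algebra. Then $\Gamma\otimes O$ and $\Gamma\otimes O/f$ are local, so their finite projective modules are free. Also, $\Gamma\otimes O$ has finite global dimension, so every finite $\Gamma\otimes Q$-module has a finite free resolution. This proves the claim, and (1) follows from the exact sequence.

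In (2), $P$ is a projective generator whose class comes from $K_0(\Gamma)$. This group injects into $K_0(\Gamma\otimes\Frac O)$, so $P$ has the same class as $P'=\Gamma\otimes Q$. Thus $P\oplus Y\cong P'\oplus Y$ for a finite projective $Y$. For some $a\ge1$, the module $Y$ is a summand of both $P^a$ and $P'^a$. Exchanging one copy at a time gives $P^{2a}\cong P^a\oplus P'^a\cong P'^{2a}$.
\end{proof}

\begin{proposition}\label{prop:summand}
If $C$ is a constructible complex over $R$, then every direct summand of $\widehat C$ is isomorphic to the completion of a direct summand of $C$.
\end{proposition}

\begin{proof}
Let $\cE=\End(C)$, a finite $R$-algebra, and take $\Phi$ as in Proposition~\ref{prop:strata}. For a flat $\Psi$, let $\p_\Psi\subset R$ be the ideal of $\GG_\Psi$. Put $O_\Psi=R/\p_\Psi$ and $Q_\Psi=O_\Psi[1/f_\Psi]$.

\smallskip\noindent\emph{Step 1: the algebra $\cE$ on a stratum.}
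Let $T_\Psi$ be the pullback of $C_\Psi$ to $R$. By flat base change, $\End(T_\Psi)\otimes_RQ_\Psi=\Gamma_\Psi\otimes_\kk Q_\Psi$, where $\Gamma_\Psi$ is the fiber of $\End(C_\Psi)$ at the identity. The module $\Hom(T_\Psi,C)\otimes_RQ_\Psi$ is locally free of rank one over this algebra, and its endomorphism ring is $\cE\otimes_RQ_\Psi$. By Lemma~\ref{lem:K}(2), there is an $m$ such that $\cE'=M_m(\cE)$ satisfies
\begin{equation}\label{eq:constant}
\cE'\otimes_RQ_\Psi\cong M_m(\Gamma_\Psi)\otimes_\kk Q_\Psi\qquad\text{for all flats }\Psi\ne\Phi.
\end{equation}

\smallskip\noindent\emph{Step 2: $K_{-1}(\m\cE')=0$.}
List the flats as $\Psi_0=\Phi,\Psi_1,\dots,\Psi_N$, in order of nondecreasing $\dim\GG_\Psi$. Put $\fa_j=\p_{\Psi_0}\cap\dots\cap\p_{\Psi_j}$, so that $\fa_0=\m$ and $\fa_N=0$. By the exact sequence, it suffices to prove that $K_{-1}(J)=0$ for each of the rings $J=\fa_{j-1}\cE'/\fa_j\cE'$.

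Write $O$, $f$, $Q$ for the objects attached to $\Psi_j$, and put $\Gamma=M_m(\Gamma_{\Psi_j})$. Then $J$ is a finite $O$-module. The ideals $\fa_{j-1}O$ and $fO$ have the same radical, since both define the union of the smaller strata in $\Spec O$. Hence $J/f^aJ$ is nilpotent for every $a$. Moreover, the Chinese remainder theorem and \eqref{eq:constant} give $J[1/f]\cong\Gamma\otimes Q$.

The $f$-power torsion of $J$ is killed by some $f^a$, so it is a nilpotent ideal. Dividing by it does not change $K_{-1}$, so we may assume $J\subset\Gamma\otimes Q$. There are then integers $a,b\ge1$ and inclusions of rings
\[
f^aJ\subset\Gamma\otimes f^bO\subset J.
\]
The map $K_{-1}(f^aJ)\to K_{-1}(J)$ is onto, because $J/f^aJ$ is nilpotent. It is zero by Lemma~\ref{lem:K}(1). Thus $K_{-1}(J)=0$.

\smallskip\noindent\emph{Step 3: lifting idempotents.}
By Step 2 and Morita invariance, $K_0(\cE)\to K_0(\cE/\m\cE)$ is onto. Let $\epsilon\in\widehat\cE=\End(\widehat C)$ be an idempotent, and let $\overline P$ be the reduction of $\epsilon\widehat\cE$ modulo $\m$. There are finite projective $\cE$-modules $P_1,P_2$ with $P_1/\m P_1\cong\overline P\oplus P_2/\m P_2$. By Nakayama's lemma, the projection to the second summand lifts to a surjection $P_1\to P_2$. Its kernel $P$ is projective and reduces to $\overline P$.

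Since $\overline P$ is cyclic, so is $P$. Hence $P\cong\epsilon'\cE$ for an idempotent $\epsilon'\in\cE$. The projective modules $\epsilon\widehat\cE$ and $\epsilon'\widehat\cE$ have the same reduction, so they are isomorphic. Therefore $\epsilon$ and $\epsilon'$ have isomorphic images in $\widehat C$. Finally, $\epsilon'$ splits over $R$, since idempotents split in the bounded derived category \cite{BS}.
\end{proof}

\subsection{The descent theorem}

\begin{theorem}\label{thm:descent}
Let $R$ and $R'$ be the local rings at the identity of $\T$ and $\V$, in either order. A complex $C$ over $R$ is constructible if and only if $\widehat C$ is the completion of a complex over $R'$. The same holds for finitely generated modules.
\end{theorem}

\begin{proof}
The statement for modules follows from the one for complexes by faithful flatness. One implication is Proposition~\ref{prop:necessary}. For the other, let $C$ be constructible, and say that a complex over $R$ \emph{descends} if its completion comes from $R'$. We use induction on $n$ and, for fixed $n$, on $\dim\Supp H_*(C)$.

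Complexes with homology of finite length descend. Indeed, they are built from shifts of $\kk$ by taking cones, and the groups of morphisms between them are unchanged by completion. So assume that the support has positive dimension.

\smallskip\noindent\emph{Step 1: a cover by pullbacks.}
With the notation above, let $T_0=\bigoplus_{\Psi\ne\Phi}T_\Psi$. It is constructible, and it descends by induction on $n$. Choose $\beta\colon T=T_0^m\to C$ whose components generate $\Hom(T_0,C)$. Then
\begin{equation}\label{eq:cover}
\Hom(T,C)=\beta\circ\End(T).
\end{equation}
At every nonmaximal prime, $C$ is a summand of $T_0$, so $\beta$ is a split epimorphism there. Thus $\End(C)/\beta\circ\Hom(C,T)$ has finite length.

\smallskip\noindent\emph{Step 2: cutting down the support.}
For a nonmaximal prime $\p$, the group $\{h:\ell_h\in\p\}$ has rank less than $n$. So we can choose $h\in L$ such that $\ell_h$ lies in no nonmaximal associated prime of $H_*(C)\oplus\Ext^1(T,C)$. By Step 1, some power $z$ of $\ell_h$ satisfies $z\cdot\mathrm{id}_C=\beta\alpha$ for a map $\alpha\colon C\to T$.

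Let $D$ be the cone of $z\colon C\to C$. It is constructible by Lemma~\ref{lem:closure}(1), and its support has smaller dimension. Hence $D$ descends.

Let $\gamma$ be the composite $T\to C\to D$. Its cone is the cone of $(z,\beta)\colon C\oplus T\to C$. Since $z=\beta\alpha$, an automorphism of $C\oplus T$ turns this map into $(0,\beta)$. Therefore
\begin{equation}\label{eq:split}
\cone(\gamma)\cong C[1]\oplus\cone(\beta).
\end{equation}
At every nonmaximal prime the right side is isomorphic to $T[1]$. By Lemma~\ref{lem:closure}(2), $\cone(\gamma)$ is constructible.

\smallskip\noindent\emph{Step 3: approximating $\gamma$.}
By \eqref{eq:cover} and the long exact sequence of the cone,
\[
\Hom(T,D)/\gamma\circ\End(T)\cong\ker\bigl(z\colon\Ext^1(T,C)\to\Ext^1(T,C)\bigr).
\]
This module has finite length, by the choice of $h$. So $\m^b\Hom(T,D)\subset\gamma\circ\m\End(T)$ for some $b$, and the inclusion persists after completion.

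Identify $\widehat T$ and $\widehat D$ with the completions of complexes $T'$ and $D'$ over $R'$. Since $\Hom(T',D')$ is dense in $\Hom(\widehat T,\widehat D)$, there is a map $\gamma'\colon T'\to D'$ with
\[
\widehat{\gamma'}=\widehat\gamma\circ(1+u),\qquad u\in\m\End(\widehat T).
\]
As $1+u$ is invertible, $\cone(\gamma')$ and $\cone(\gamma)$ have isomorphic completions. Thus $\cone(\gamma')$ is a constructible complex over $R'$, and by \eqref{eq:split} its completion has $\widehat C[1]$ as a summand. Proposition~\ref{prop:summand}, applied over $R'$, shows that $C$ descends.
\end{proof}

\section{Finite models and realization}\label{sec:models}

It remains to pass from $S$-modules to \cdga{}s, and from $\Lambda$-modules to spaces. Let $E=\bigwedge\V$, with zero differential, and put $E_i=(E^i)^\vee$. Then $K(E)$ is the Koszul resolution of $\kk$. Let $Z_q\subset E_q\otimes S$ be its module of $q$-cycles.

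For an $S$-linear map $c\colon Z_q\to M$, let $P(M,c)$ be the complex
\[
\frac{(E_q\otimes S)\oplus M}{\{(z,c(z)):z\in Z_q\}}\longrightarrow E_{q-1}\otimes S\longrightarrow\cdots\longrightarrow S.
\]
Its homology is $\kk$ in degree $0$ and $M$ in degree $q$. Its Postnikov invariant is, up to sign, the class $[c]\in\Ext^{q+1}_S(\kk,M)$, and every class arises in this way. We use the same notation over $\hR$.

\subsection{Algebras with a prescribed Koszul module}
The construction below linearizes a presentation by adding generators, as is done for Lie algebras in \cite{PS}.

\begin{lemma}\label{lem:algebra}
Let $M$ be a finitely generated $S$-module and $c\colon Z_q\to M$ a map, assumed surjective if $q=1$. There is a finite-dimensional connected \cdga{} $A$ with $H^1(A)=\V$ and $\tau_{\le q}K(A)=P(M,c)$.
\end{lemma}

\begin{proof}
Choose a finite presentation of $M$ whose generators $g_i$ span a space containing $c\partial(E_{q+1})$. Let $r$ bound the degrees of the relations. Let $M_0$ be the span of the $x^\alpha g_i$ with $|\alpha|\le r$, and put
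\[
M_1=\bigl\{(m_1,\dots,m_n)\in M_0^n:\textstyle\sum x_jm_j\in M_0\bigr\}.
\]
The map
\begin{equation}\label{eq:presentation}
M_1\otimes S\to M_0\otimes S,\qquad(m_j)\mapsto\textstyle\sum m_j\otimes x_j-\bigl(\sum x_jm_j\bigr)\otimes1,
\end{equation}
has cokernel $M$. Indeed, in the cokernel we have $x^\alpha g_i\otimes1=g_i\otimes x^\alpha$ for $|\alpha|\le r$. So the $g_i$ generate it and satisfy the defining relations of $M$.

Put $A=E^{\le q+1}\oplus M_0^\vee\oplus M_1^\vee$, with $M_0^\vee$ in degree $q$ and $M_1^\vee$ in degree $q+1$. Let $M_0^\vee\oplus M_1^\vee$ have square zero. For $w\in M_0^\vee$, define $e_jw\in M_1^\vee$ and $dw\in E^{q+1}\oplus M_1^\vee$ by
\[
(e_jw)(m)=w(m_j),\qquad (dw)(\xi,m)=w\bigl(c\partial\xi-\textstyle\sum x_jm_j\bigr)\qquad(\xi\in E_{q+1},\ m\in M_1).
\]
Let $d$ vanish on the other summands. Associativity and the Leibniz rule hold because $A^{>q+1}=0$.

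If $q\ge2$, then clearly $H^1(A)=\V$. If $q=1$, a closed $w$ is, by \eqref{eq:presentation}, a functional on $M/\m M$ that kills the image of $c$, so $w=0$. Finally, $\partial_{q+1}$ is \eqref{eq:presentation} on $M_1\otimes S$, and it sends $\xi\in E_{q+1}$ to $(\partial\xi,\,c\partial\xi\otimes1)$. This gives the stated truncation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Conditions (2), (3), and (4) are equivalent by Proposition~\ref{prop:types} and Theorem~\ref{thm:descent}, and (1) implies (2). Suppose that $\widehat{B_q(X)}\cong\widehat M$. If $q\ge2$, apply Lemma~\ref{lem:algebra} with $c=0$.

If $q=1$, map a wedge of $n$ circles to $X$ along a basis of $L$. By \eqref{eq:invariance} with $r=0$ and Theorem~\ref{thm:chain}, this gives a surjection $\widehat{Z_1}\to\widehat M$. Approximate it modulo $\m$ by a map $c\colon Z_1\to M$. Then $\widehat c$ is onto, so we may replace $M$ by the image of $c$ and apply Lemma~\ref{lem:algebra}.
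\end{proof}

\subsection{The first nonvanishing Alexander invariant}

\begin{lemma}\label{lem:type}
Let $q\ge2$. Let $A$ be a \cdga{} with $H^0(A)=\kk$ and $H^1(A)=\V$, such that $H_i(\hK(A))$ is zero for $0<i<q$ and finitely generated for $i=q$. Then the $q$-minimal model of $A$ is determined by the class of $\tau_{\le q}\hK(A)$ in the derived category.
\end{lemma}

\begin{proof}
By \eqref{eq:invariance}, the map $E\to A$ given by the $e_j$ is a $(q-1)$-quasi-isomorphism. So the $q$-minimal model is $\mathcal M=E\otimes\bigwedge W$, with $W$ in degree $q$. Since $2q>q+1$, its differential has the form
\[
dw=c'(w)-\textstyle\sum e_j\lambda_j(w),\qquad c'\colon W\to E^{q+1},\quad\lambda_j\in\End(W).
\]
The equation $d^2=0$ says that the $\lambda_j$ commute and that $\sum e_jc'(\lambda_jw)=0$. By minimality, the $\lambda_j$ are locally nilpotent. Hence $N=W^\vee$ is an $\hR$-module, with $x_j$ acting as $\lambda_j^\vee$. The transpose of $c'$ is $c\partial$ for a unique map $c\colon\widehat{Z_q}\to N$.

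We claim that $\tau_{\le q}\hK(\mathcal M)=P(N,c)$. The differential $\partial_{q+1}$ of $\hK(\mathcal M)$ sends $\xi\in E_{q+1}$ to $(\partial\xi,c\partial\xi)$. On the remaining summand it is
\[
N[[x]]^n\to N[[x]],\qquad(\phi_j)\mapsto\textstyle\sum(x_j-\lambda_j^\vee)\phi_j.
\]
This is the transpose of the map $f\mapsto(\partial f/\partial y_j-\lambda_jf)_j$ on $W[y_1,\dots,y_n]$. The kernel of the latter consists of the polynomials $\exp(\sum y_j\lambda_j)w$ with $w\in W$. So the cokernel of the former is $N$, which proves the claim.

The truncated complex therefore determines $N$, and it determines $[c]$ up to an automorphism of $N$. The subspace of $W$ killed by $\m^a$ has dual $N/\m^aN$, which is finite-dimensional. So $W=\varinjlim(N/\m^aN)^\vee$ is recovered from $N$, together with the $\lambda_j$. Finally, changing $c$ within its class amounts to a substitution $w\mapsto w+b(w)$ with $b\colon W\to E^q$.
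\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
In all three parts, necessity follows from Theorem~\ref{thm:A} and Proposition~\ref{prop:necessary}. We prove sufficiency.

(1) By Theorem~\ref{thm:descent}, $\widehat{B_q(X)}\cong\widehat M$ for a finitely generated $S$-module $M$. The group $\Ext_S^{q+1}(\kk,M)$ is unchanged by completion. By Theorem~\ref{thm:chain}, $\tau_{\le q}\hK(\apl(X))$ is therefore the completion of some $P(M,c)$. The algebra of Lemma~\ref{lem:algebra} is a $q$-model of $X$, by Lemma~\ref{lem:type}.

For the other parts, let $N$ be a finitely generated module over $\Lambda=\Q[L]$, and let $\eta\in\Ext_\Lambda^{q+1}(\Q,N)$. Choose a surjection $\Lambda^r\to N$. Let $Y$ be the wedge of the $q$-skeleton of the $n$-torus with $r$ spheres $S^q$. Then $B_q(Y)=Z'\oplus\Lambda^r$, where $Z'$ is the $(q+1)$-st syzygy of $\Q$. Represent $\eta$ by a map $Z'\to N$.

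The cover $\widetilde Y$ is $(q-1)$-connected. By the Hurewicz theorem, we can attach finitely many $(q+1)$-cells to $Y$ so as to kill exactly the kernel of $Z'\oplus\Lambda^r\to N$. The resulting finite complex $X$ has $B_i(X)=0$ for $0<i<q$ and $B_q(X)=N$. Its truncated chain complex has Postnikov invariant $\pm\eta$.

(3) If $N$ is constructible, this $X$ has a $q$-finite $q$-model by (1).

(2) By Theorem~\ref{thm:descent}, we can choose $N$ with $\widehat N\cong\widehat{\B_q(A)}$. Let $\eta$ be the Postnikov invariant of $\tau_{\le q}\hK(A)$. Then $A$ is a $q$-model of $X$, by Theorem~\ref{thm:chain} and Lemma~\ref{lem:type}.
\end{proof}

\section{Examples, and groups with first Betti number two}\label{sec:groups}

We first compare constructibility with earlier obstructions to finite models. We then show that degree $1$ carries a further obstruction.

\subsection{Two examples}
Write $u_j=t_j-1$.

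\begin{example}\label{ex:group}
Let
\[
G=\langle g_1,g_2,g_3,g_4\mid[g_1,g_4]=[g_2,g_3]=[g_3,g_4]=1,\ [g_1,g_3]=[g_2,g_4]\rangle.
\]
The module $B_1(G)$ is generated by $[g_1,g_2]$ and $[g_1,g_3]$, subject to the four Jacobi relations:
\[
B_1(G)=\coker\begin{pmatrix}u_3&u_4&0&0\\-u_2&u_1&u_4&-u_3\end{pmatrix}.
\]
Its Fitting ideals are $(u_1u_3+u_2u_4,\,u_3^2,\,u_3u_4,\,u_4^2)$ and $\m$. So the characteristic varieties in degree $1$ are the subtorus $t_3=t_4=1$ and the identity, and $G$ passes the test of \cite{BW20}. Being finitely presented, it also passes the Betti number test of \cite{PS}.

The same matrix, with $x_j$ in place of $u_j$, presents $\B_1(H^*(G;\kk))$. Hence $\gr B_1(G)\cong\B_1(H^*(G;\kk))$ up to the usual degree shift, and $G$ passes the Chen rank test for $1$-formality in \cite[\S20.2]{Su}.

However, at a character $(\rho_1,\rho_2,1,1)\ne1$, the linear part of the zeroth Fitting ideal is spanned by $(\rho_1-1)x_3+(\rho_2-1)x_4$. Thus infinitely many local types occur in every neighborhood of $1$. By Theorem~\ref{thm:C}, $\widehat{B_1(G)}$ is not the completed Koszul module of any $1$-finite \cdga. In particular, $G$ has no $1$-finite $1$-model.
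\end{example}

\begin{example}\label{ex:fitting}
For $n=4$ and $a\in\{0,1\}$, let
\[
N_a=\coker\begin{pmatrix}u_1&u_2&t_4^au_3&0\\0&u_1&u_2&t_4^au_3\end{pmatrix}.
\]
Both modules have Fitting ideals $(u_1,u_2,u_3)^2$ and $(u_1,u_2,u_3)$. The module $N_0$ has only two local types, so it is constructible.

Now let $N=N_1\langle(1,1,1,s)\rangle$. The linear forms that fail to map $N/\m N$ injectively to $\m N/\m^2N$ are the forms $\alpha^2x_1+\alpha\beta x_2+s\beta^2x_3$. This conic determines $s$, so $N_1$ is not constructible. By Theorem~\ref{thm:D}, for each $q\ge2$ the first module is $B_q$ of a finite complex with a $q$-finite $q$-model, and the second is not.
\end{example}

\subsection{Proof of Theorem~\ref{thm:E}}
Let $\g$ be the Malcev Lie algebra of $G$ over $\kk$. We use two known facts. First, $\g$ is the completion of a finitely presented Lie algebra $\mathfrak h$ \cite[Thm.~1.5]{PS}. Second, $\widehat{B_1(G)}\cong\g'/\g''$, where derived algebras are closed \cite[Prop.~5.4]{DPS}.

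Suppose that $\widehat{B_1(G)}$ is infinite-dimensional. By Theorem~\ref{thm:B}, its support is a union of rational subspaces. So it contains the line $x_2=0$, for a suitable basis of $L$. Lift this basis to $g_1,g_2\in G$. Let $\ff$ be the complete free Lie algebra on $X,Y$, and write $\g=\ff/J$ by sending $X,Y$ to $\log g_1,\log g_2$. We must show that $J=0$.

Let $F^j\subset\ff$ be the closed span of the brackets with at least $j$ letters $Y$. The module $\ff'/\ff''$ is free over $\hR$ on $[X,Y]$, and the image of $J$ in it is divisible by $x_2$. Hence $J\subset F^2$.

The algebra $F^1$ is free on the elements $Y_a=\ad_X^aY$. As in \'Ecalle's mould calculus, encode the word $Y_{a_1}\cdots Y_{a_j}$ by the monomial $s_1^{a_1}\cdots s_j^{a_j}$. An element of $F^1$ then has a component in $\kk[[s_1,\dots,s_j]]$ for each $j\ge1$. On this component $\ad_X$ is multiplication by $s=s_1+\dots+s_j$, and conjugation by $\exp X$ is multiplication by $e^s$.

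\smallskip\noindent\emph{Step 1: $J$ is topologically generated by elements whose components are rational in the $e^{s_i}$.}
Complete $g_1,g_2$ to a generating set of $G$ by elements $z_1,\dots,z_r$ of $\ker(G\to L)$. Then $\g$ is presented by the logarithms of the relators. Each relator is a word in the conjugates of $g_2$ and of the $z_i$ by powers of $g_1$.

Since $b_1(G)=2$, some $r$ relators have a nonsingular matrix of exponent sums in the $z_i$. They can be solved uniquely for $\log z_i=\zeta_i\in\ff'$. Substituting into the other relators gives generators of $J$. The $j$-th components of the $\zeta_i$ satisfy a linear system with matrix $P(e^s)$, where $P$ is a matrix of Laurent polynomials and $P(1)$ is nonsingular. The right side is a polynomial in the $e^{\pm s_i}$ and in lower components. By induction, all components are rational in the $e^{s_i}$.

\smallskip\noindent\emph{Step 2: comparison with $\mathfrak h$.}
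Lift $x_1,x_2$ to $\mathfrak h$ instead, to get a second presentation $\g=\ff/J'$. The same argument, with $\ad_X$ in place of conjugation, shows that $J'$ is generated by finitely many elements whose components are rational in the $s_i$.

There is an automorphism $\varphi$ of $\ff$, trivial on the abelianization, with $\varphi(J')=J$. It preserves $F^1$, and hence every $F^j$. On $F^1/F^2=\kk[[s_1]]$ it commutes with $\ad_X$, so it is multiplication by a unit $u(s_1)$. On $F^j/F^{j+1}$ it is therefore multiplication by $u(s_1)\cdots u(s_j)$.

Suppose that $J\ne0$, and let $m\ge2$ be maximal with $J\subset F^m$. The image of $J'$ in $F^m/F^{m+1}$ is the $\kk[[s]]$-span of finitely many rational functions, since such a span is closed. Inside $\Frac\kk[[s_1,\dots,s_m]]$, put
\[
\Omega_0=\kk((s)),\qquad \Omega_1=\Omega_0(s_1,\dots,s_{m-1}),\qquad \Omega_2=\Omega_0(e^{s_1},\dots,e^{s_{m-1}}).
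\]
By algebraic independence, $\Omega_1\cap\Omega_2=\Omega_0$. Some generator from Step 1 has a nonzero $m$-th component $g$, and then
\begin{equation}\label{eq:gauge}
g=u(s_1)\cdots u(s_m)\,f,\qquad g\in\Omega_2,\quad f\in\Omega_1.
\end{equation}

\smallskip\noindent\emph{Step 3: the contradiction.}
A permutation $\sigma$ of the variables preserves $\Omega_1$ and $\Omega_2$ and fixes $\Omega_0$. By \eqref{eq:gauge}, $\sigma g/g=\sigma f/f\in\Omega_0$. So $\sigma\mapsto\sigma g/g$ is a character, and $g$ is symmetric or antisymmetric.

A Lie element of length at least $2$ maps to zero in the symmetric algebra, and one of length at least $3$ maps to zero in the exterior algebra. Hence $m=2$ and $g$ is antisymmetric. Thus $g$ vanishes to some order $a\ge1$ along $s_1=s_2$.

Apply the operator $\partial_1\partial_2(\partial_1-\partial_2)\log$ to \eqref{eq:gauge}. It kills $u(s_1)u(s_2)$, so the result lies in $\Omega_1\cap\Omega_2=\kk((s_1+s_2))$. Computed from $g$, however, it has polar part $-4a/(s_1-s_2)^3$ along the diagonal. This is impossible. Hence $J=0$. \qed

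\begin{example}
The group $G=\langle g_1,g_2\mid[[g_1,g_2],g_2]=1\rangle$ has $B_1(G)=\Lambda/(t_2-1)$, which is constructible. So the conclusion of the comparison theorem holds for $G$, with a suitable finite-dimensional \cdga. Yet by Theorem~\ref{thm:E}, no group with $b_1=2$ and this completed Alexander invariant has a $1$-finite $1$-model.
\end{example}

\end{document}
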